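\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule[-2pt]{3pt}{6pt}\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Harm}{\operatorname{Harm}}
\newtheorem{dfe}{Definition}[section]
\newtheorem{theo}[dfe]{Theorem}
\newtheorem{pro}[dfe]{Proposition}
\numberwithin{equation}{section}

\title{A logarithmic bound for the strength of\\ tight Euclidean designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannai and Damerell proved that tight spherical $t$-designs in $\R^n$, $n\geq3$, have $t\leq 11$. For tight Euclidean $t$-designs on $p$ concentric spheres the analogous problem is open. The radii and the weights are free parameters, and the known criterion for a coherent configuration applies only to two spheres. We prove that every such design with $n\geq3$ (assumed antipodal if $t$ is odd) satisfies
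$$t\leq 2p+\kappa\log n$$
with an absolute constant $\kappa$. In particular the dimension is exponentially large in $t$ if $p\leq [t/4]+1$, or if the design contains the origin. Consequently a positive cubature formula of degree $4k+1$ for any spherically symmetric integral can attain M\"oller's bound only if $k=O(\log n)$. The proof shows that almost all inner products in one layer would be rational numbers with small denominators, and that the zeros of the relevant combination of Gegenbauer polynomials cannot have this property.
\end{abstract}

\section{Introduction}

Delsarte, Goethals and Seidel \cite{DGS} introduced spherical $t$-designs and gave a lower bound for their size. Bannai and Damerell \cite{BD1,BD2} showed that for $n\geq3$ this bound is attained only if $t\leq5$, $t=7$ or $t=11$. Euclidean designs, due to Neumaier and Seidel \cite{NS}, may have weights and may lie on several concentric spheres. It is a basic problem to decide how large the strength of a tight Euclidean design can be.

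The published work mostly concerns two spheres and small $t$. Bannai and Bannai \cite{BB2} proved that a tight design on two spheres carries a coherent configuration, and studied $t=4$ by this means. The cases $t=5,7,9$ on two spheres are treated in \cite{Et,BB3,BB4}. For minimal cubature formulas of degree $4k+1$, Cools and Schmid \cite{CS} dealt with the plane. Hirao, Nozaki, Sawa and Vatchev \cite{HNSV} proved that in large dimension the inner products in some layer are rational, and excluded the degrees $13$ and $21$ for a special integral. The problems of larger $t$ and of general $4k+1$ are proposed in \cite{BB4}.

In this paper $t$, $n$ and the number of spheres are all arbitrary. The inner products are then not determined by $n$ and $t$. Moreover the sufficient condition of \cite{BB2} for a coherent configuration is not guaranteed once there are three spheres of positive radius.

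We fix the notation. Let $X\subset\R^n$ be a finite set with a positive weight function $w$. Let $S_1,\ldots,S_p$ be the spheres centered at the origin which meet $X$, and let $r_1,\ldots,r_p$ be their radii. One radius may be $0$. Put $S=\bigcup S_\lambda$, $X_\lambda=X\cap S_\lambda$ and $W_\lambda=\sum_{\bx\in X_\lambda}w(\bx)$. We call the $X_\lambda$ the layers of $X$. Let $\sigma_\lambda$ be the invariant probability measure on $S_\lambda$. Let $\mathcal P_e(\R^n)$ be the space of polynomials of degree at most $e$, and let $\mathcal P_e^*(\R^n)$ be the subspace spanned by the monomials of degree $e,e-2,\ldots$. Their restrictions to $S$ are $\mathcal P_e(S)$ and $\mathcal P_e^*(S)$. Throughout, $e=[t/2]$, and the exponential function is written $\exp$.

\begin{dfe}[\cite{NS}]
$(X,w)$ is a Euclidean $t$-design if
$$\sum_{\bx\in X}w(\bx)f(\bx)=\sum_{\lambda=1}^pW_\lambda\int_{S_\lambda}f\,d\sigma_\lambda
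\qquad\mbox{for all }f\in\mathcal P_t(\R^n).$$
\end{dfe}

Such a design has at least $\dim\mathcal P_e(S)$ points if $t=2e$. If $t=2e+1$, it has at least $2\dim\mathcal P_e^*(S)-1$ points when $e$ is even and $0\in X$, and at least $2\dim\mathcal P_e^*(S)$ points otherwise \cite{M,DS,BBHS}.

\begin{dfe}
A Euclidean $t$-design is a tight $t$-design on $p$ concentric spheres if it attains this bound and, in case $t$ is odd, $X=-X$ and $w(-\bx)=w(\bx)$.
\end{dfe}

\noindent{\bf Remark:} The symmetry is known to be automatic if $e$ is odd, if $0\in X$, or if $p\leq e/2+1$ (see \cite{M,BBHS} and \cite[\S2]{BB4}). So it is not an extra assumption in Theorem \ref{th:few} (2), (3) or in Theorem \ref{th:cub}.\medskip

Our main results are as follows.

\begin{theo}\label{th:main}
There is an absolute constant $\kappa$ such that every tight $t$-design on $p$ concentric spheres in $\R^n$ with $n\geq3$ satisfies
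$$t\leq 2p+\kappa\log n.$$
\end{theo}

\begin{theo}\label{th:few}
Let $(X,w)$ be a tight $t$-design on $p$ concentric spheres in $\R^n$, $n\geq 3$.
\begin{enumerate}
\item[\rm(1)] If $p\leq(\frac12-\varepsilon)t$ with $\varepsilon>0$, then $n\geq\exp(2\varepsilon t/\kappa)$.
\item[\rm(2)] If $p\leq[t/4]+1$, then $t\leq 2\kappa\log n+4$.
\item[\rm(3)] If $0\in X$, then $t\leq 2\kappa\log n+4$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:cub}
Let $n\geq3$, and let $\mu$ be a positive $O(n)$-invariant measure on $\R^n$ with finite moments whose support meets infinitely many concentric spheres. If a cubature formula of degree $4k+1$ for $\mu$ with positive weights has $2\dim\mathcal P_{2k}^*(\R^n)-1$ nodes, that is, if it attains M\"oller's bound, then $k\leq\frac{\kappa}{2}\log n+1$.
\end{theo}

\noindent{\bf Remark:}\\
(1) A design which attains the bound for the whole space $\R^n$ needs about $t/4$ spheres, for reasons of dimension alone. By Theorem \ref{th:main} it needs about twice as many, unless $n$ is exponentially large in $t$.\\
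(2) All three theorems fail for $n=2$; see the regular polygons and \cite{Baj,CS}.\\
(3) We do not obtain a bound for $t$ which is independent of $n$, and we obtain nothing when $p\geq t/2$. We have not computed $\kappa$. See \S6.\medskip

In \S2 we select a layer which is large and whose inner products are zeros of a polynomial $F$ with controlled coefficients. In \S3 we exclude small dimensions. In \S4 we show that the zeros of $F$ cannot almost all be rational with denominators $\exp(o(e))$. This adapts the determinant method of Bombieri and Pila \cite{BP}. In \S5 we show that a counterexample would produce such zeros, and we prove the theorems. The use of eigenvalue multiplicities of integer matrices in \S5 goes back to Larman, Rogers and Seidel \cite{LRS} and Nozaki \cite{No}. Here it is combined with Dirichlet's approximation theorem in order to bound denominators.

\section{Some basic facts on tight Euclidean designs}

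Let $\Harm_l$ be the space of homogeneous harmonic polynomials of degree $l$ on $\R^n$, and let $h_l=\dim\Harm_l$. Let $Q_l$ be the Gegenbauer polynomial of $S^{n-1}$ with $Q_l(1)=h_l$. Then $Q_l(\bx\cdot\by)$ is the reproducing kernel of $\Harm_l$ on $S^{n-1}$. Put $C_l=Q_l+Q_{l-2}+\cdots$. We have
\begin{equation}\label{eq:gen}
\sum_{l\geq0}C_l(x)T^l=(1-2xT+T^2)^{-n/2},\qquad N_l:=C_l(1)=\binom{n+l-1}{l}.
\end{equation}
The formula
$$C_l(x)=\sum_k(-1)^k\frac{n(n+2)\cdots(n+2l-2k-2)}{2^k\,k!\,(l-2k)!}\,x^{l-2k}$$
shows that $l!\,Q_l\in\Z[x]$.

Let $(X,w)$ be a tight $t$-design on $p$ concentric spheres, with $e\geq1$. Let $\mathcal P=\mathcal P_e(S)$ if $t$ is even and $\mathcal P=\mathcal P_e^*(S)$ if $t$ is odd. The next proposition rearranges known identities \cite{BB1,Et,BBS}. We give the proof because we need this particular form.

\begin{pro}\label{pr:basic}
There are numbers $\delta_l(\lambda)\geq0$, $0\leq l\leq e$, with $\sum_\lambda\delta_l(\lambda)\leq1$ and $\sum_{r_\lambda>0}\delta_e(\lambda)=1$, such that the following hold for $F_\lambda=\sum_l\delta_l(\lambda)C_l$ whenever $r_\lambda>0$.
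\begin{enumerate}
\item[\rm(1)] $|X_\lambda|=F_\lambda(1)$ if $t$ is even, and $|X_\lambda|=2F_\lambda(1)$ if $t$ is odd.
\item[\rm(2)] $F_\lambda(\bx\cdot\by/r_\lambda^2)=0$ for $\bx,\by\in X_\lambda$ with $\by\neq\pm\bx$.
\item[\rm(3)] $X_\lambda$ is a spherical $(t-2p+2)$-design.
\end{enumerate}
Moreover, if $0\in X$, then $p\leq e/2+1$.
\end{pro}

\noindent{\bf Proof}\quad
The inner product $\sum_\lambda W_\lambda\int fg\,d\sigma_\lambda$ on $\mathcal P$ equals $\sum_{\bx\in X}w(\bx)f(\bx)g(\bx)$. Let $K$ be its reproducing kernel. By tightness, $\mathcal P$ restricts isomorphically onto the functions on $X$ if $t$ is even, and onto the functions on an antipodal half of $X$ if $t$ is odd. Hence $K(\bx,\by)=0$ for $\bx,\by\in X$ with $\by\neq\pm\bx$. Also, for $\bx\neq0$ in $X$, $K(\bx,\bx)$ equals $1/w(\bx)$ or $1/(2w(\bx))$ according as $t$ is even or odd. Since $K$ is $O(n)$-invariant, $w$ is constant on each layer.

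Let $U_l\subset\R^p$ be spanned by the vectors $(W_\lambda^{1/2}r_\lambda^m)_\lambda$ with $l\leq m\leq e$ and $m\equiv l\pmod2$. If $t$ is odd and $l\not\equiv e\pmod 2$, put $U_l=0$ instead. Then $\mathcal P$ is the orthogonal sum of the spaces $\Harm_l\otimes U_l$. Here $\varphi\otimes u$ is the function equal to $u_\lambda W_\lambda^{-1/2}\varphi(\bx/r_\lambda)$ on $S_\lambda$. The space $U_{l+2}$ has codimension at most $1$ in $U_l$, and $\dim U_e=1$. Let $\delta_l(\lambda)$ be the $\lambda$-th diagonal entry of the orthogonal projection onto $U_l\cap U_{l+2}^\perp$. These numbers have the stated sums. For $\bx,\by\in S_\lambda$,
$$W_\lambda K(\bx,\by)=\sum_l\bigl(\delta_l(\lambda)+\delta_{l+2}(\lambda)+\cdots\bigr)Q_l(\bx\cdot\by/r_\lambda^2)=F_\lambda(\bx\cdot\by/r_\lambda^2).$$
This gives (1) and (2).

Let $\varphi\in\Harm_l$ with $1\leq l\leq t-2p+2$. Then $\sum_\lambda r_\lambda^{2k}\sum_{\bx\in X_\lambda}w(\bx)\varphi(\bx)=0$ for $0\leq k\leq p-1$. The Vandermonde matrix is invertible, so (3) follows.

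If $0\in X$, then $K(0,\by)$ is a polynomial in $\|\by\|^2$ of degree at most $e/2$. It is nonzero at the origin and vanishes on the other $p-1$ spheres.\qed

\begin{pro}\label{pr:layer}
There is a layer of positive radius which, scaled to a set $Y\subset S^{n-1}$, has the following properties. We have $|Y|\geq N_e/(2p)$, and every inner product in $Y$ other than $\pm1$ is a zero of a polynomial
\begin{equation}\label{eq:F}
F=\sum_{k=0}^ed_kC_{e-k},\qquad d_0=1,\quad 0\leq d_k\leq4k^2\quad(k\geq1).
\end{equation}
\end{pro}

\noindent{\bf Proof}\quad
When $\delta_e(\lambda)>0$, put $d_k(\lambda)=\delta_{e-k}(\lambda)/\delta_e(\lambda)$. Then
$$\sum_\lambda\delta_e(\lambda)\sum_{k\geq1}d_k(\lambda)k^{-2}\leq\sum_{k\geq1}k^{-2}<2.$$
So the $\lambda$ with $\sum_{k\geq1}d_k(\lambda)k^{-2}\leq4$ carry more than half of the mass of $\delta_e$. One of them has $\delta_e(\lambda)\geq1/(2p)$. Apply Proposition \ref{pr:basic} to this $\lambda$.\qed

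\section{Tight designs in small dimensions}

We use two known results. First, among $m$ points on a sphere in $\R^3$, any one distance occurs $O(m^{4/3})$ times \cite{CEGSW}. Second, the kissing number of $\R^{n+1}$ is at most $2^{0.402n}$ for large $n$ \cite{KL}.

\begin{pro}\label{pr:small}
If $e$ is sufficiently large, then every tight design with $n\geq3$ and $p\leq e$ satisfies $n>e/50$.
\end{pro}

\noindent{\bf Proof}\quad
Assume $n\leq e/50$. Let $p'\geq p/2$ be the number of positive radii. For $l\equiv e\pmod 2$ we have $\dim U_l\geq\min\{p',(e-l)/2+1\}$. Hence
$$|X|\geq\dim\mathcal P\geq\sum_{0\leq k<p',\ 2k\leq e}N_{e-2k}.$$
At least $p/(4n)$ of these terms have $k\leq e/(4n)$, and each such term is at least $e^{n-1}/(2(n-1)!)$. So the largest layer has positive radius, and scaled to $Z\subset S^{n-1}$ it satisfies
\begin{equation}\label{eq:large}
|Z|\geq\frac{e^{n-1}}{8\,n!}.
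\end{equation}

We first show that $n$ is bounded. Let $\nu=(n-2)/2$ with $n\geq5$, and let
$$\sin\theta_0=s_0:=\frac{n-4}{2e+n},\qquad 0<\theta_0<\frac\pi2.$$
The function $y(\theta)=(\sin\theta)^\nu Q_l(\cos\theta)$ satisfies
$$y''=\Bigl(\frac{\nu(\nu-1)}{\sin^2\theta}-(l+\nu)^2\Bigr)y$$
(see \cite[\S4.7]{Sz}). For $l\leq e$ the coefficient is nonnegative on $(0,\theta_0]$. Since $y(0)=0$ and $y$ is positive near $0$, it stays positive on this interval. Each $F_\lambda$ is a nonnegative combination of these $Q_l$. By Proposition \ref{pr:basic}, distinct points of $Z$ are therefore at angle more than $\theta_0$, and so at distance at least $s_0$.

We now use the usual averaging over caps (cf.\ \cite{KL}). A cap of angular radius $\theta_0$ lies in a ball of radius $s_0$. Lift the points of $Z$ in the cap vertically to the hemisphere over this ball in $\R^{n+1}$. Distances do not decrease, so there are at most $2^{0.402n}$ such points when $n$ is large. The cap covers a fraction at least $s_0^{n-1}/(2n)$ of the sphere. Hence
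$$|Z|\leq2n\,2^{0.402n}\Bigl(\frac{2.02\,e}{n-4}\Bigr)^{n-1}.$$
With (\ref{eq:large}) this gives $(n-4)^{n-1}/n!\leq16n\,2^{0.402n}\,2.02^{n-1}$. The $n$-th root of the left side tends to $2.718\ldots$, and that of the right side to $2.669\ldots$. So $n$ is bounded by an absolute constant.

The set $Z$ is a spherical $2$-design, so it spans $\R^n$. It has at most $e+2$ inner products. Choose $n-3$ linearly independent points of $Z$, and classify the points of $Z$ by their inner products with these. By (\ref{eq:large}) some class has $m\geq ce^2$ points, with an absolute $c>0$. They lie on a sphere in a $3$-dimensional affine space and have at most $e+1$ distances. Therefore $m^2=O(e\,m^{4/3})$, that is, $m=O(e^{3/2})$. This is impossible for large $e$.\qed

\section{Rational zeros of combinations of Gegenbauer polynomials}

In this section we consider a sequence of polynomials $F$ of the form (\ref{eq:F}). We assume that $e\to\infty$, that $n\geq e/50$, and that $\gamma=e/(n+e)$ converges to some $\gamma_0\in[0,50/51]$. All statements refer to large $e$. The letters $c$ and $B$ denote positive constants which may change from line to line.

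\begin{pro}\label{pr:zeros}
\begin{enumerate}
\item[\rm(1)] $F$ has at least $ce$ zeros in $[-1,1]$ whose mutual distances are at least $n^{-2}$.
\item[\rm(2)] It is impossible that all but $o(e)$ of the zeros of $F$ are rational numbers with denominators at most $\exp(o(e))$.
\end{enumerate}
\end{pro}

The zeros are located by a holomorphic phase function $\theta$, which takes nearly integer values at them. Small denominators would force the variable to be nearly a rational function of $\theta$. This is excluded because $\theta$ is not injective.

\subsection{The phase function and the proof of Proposition \ref{pr:zeros} (1)}

Put $\Phi(T)=\sum d_kT^k$ and $x=x_*\cos\phi$, where $x_*=2\sqrt\gamma/(1+\gamma)$. Write $z=\exp(i\phi)$, $\zeta=\exp(i\psi)$ and $T=\sqrt\gamma\,\zeta$. Define
$$D(\psi,\phi)=1-2xT+T^2=1-\gamma\Bigl(\frac{4\zeta\cos\phi}{1+\gamma}-\zeta^2\Bigr),$$
$$\Theta(\psi,\phi)=-\frac{1-\gamma}{2\gamma}\log D(\psi,\phi)-i\psi.$$
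By (\ref{eq:gen}) and Cauchy's formula, for real $\phi$,
\begin{equation}\label{eq:int}
F(x_*\cos\phi)=\frac{\gamma^{-e/2}}{\pi}\,\mathrm{Re}\int_0^\pi\Phi(\sqrt\gamma\,\zeta)\exp\bigl(e\,\Theta(\psi,\phi)\bigr)\,d\psi.
\end{equation}
The function $\Theta$ extends analytically to $\gamma=0$, so the estimates below are uniform in $\gamma$. Direct computation gives
$$\partial_\psi\Theta=-\frac{i(\zeta-z)(\zeta-z^{-1})}{D},\qquad D(\phi,\phi)=\frac{(1-\gamma)(1-\gamma z^2)}{1+\gamma}.$$
Thus $\psi=\phi$ is a saddle point, and
$$g(\phi):=-\partial_\psi^2\Theta(\phi,\phi)=\frac{(1+\gamma)(1-z^2)}{(1-\gamma)(1-\gamma z^2)}.$$
For $0<\phi<\pi$ we have $\mathrm{Re}\,g(\phi)>0$. For real $\psi$ and $\phi$,
$$|D(\psi,\phi)|^2=|D(\phi,\phi)|^2+4\gamma(\cos\psi-\cos\phi)^2,$$
and therefore
\begin{equation}\label{eq:max}
\mathrm{Re}\,\Theta(\psi,\phi)\leq\mathrm{Re}\,\Theta(\phi,\phi)-c(\cos\psi-\cos\phi)^2.
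\end{equation}

Let $\omega(\phi)=(\Theta(\phi,\phi)-\Theta(-\phi,\phi))/(2i)$. It is holomorphic near $0$ and equals $\mathrm{Im}\,\Theta(\phi,\phi)$ for real $\phi$. We have
$$\omega(0)=0,\qquad\omega'(\phi)=-\frac{2(1+\gamma)\sin^2\phi}{1-2\gamma\cos2\phi+\gamma^2}.$$
Let $\omega_0$ be this function for $\gamma=\gamma_0$. It has a zero of order exactly $3$ at $0$, so it is the cube of a local conformal coordinate. Fix a small $\varepsilon>0$, and put
$$\mathcal D=\{\phi:\varepsilon<|\phi|<3\varepsilon,\ |\arg\phi|<3\pi/4\},\qquad\phi_*=2\varepsilon.$$
Then there is a point $\phi^*=\exp(2\pi i/3)\,\phi_*(1+O(\varepsilon))$ in $\mathcal D$ with
\begin{equation}\label{eq:twice}
\omega_0(\phi^*)=\omega_0(\phi_*),\qquad\cos\phi^*\neq\cos\phi_*.
\end{equation}
By (\ref{eq:F}), $\Phi(\sqrt\gamma)\geq1$, and $\Phi$ and $\Phi'$ are uniformly bounded on $|T|\leq0.995$. So we may also assume that $\mathrm{Re}\,\Phi(\sqrt\gamma\,z)\geq1/2$ for $|\phi|\leq4\varepsilon$.

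Let $\beta=g^{-1/2}$ be the holomorphic branch on $\overline{\mathcal D}$ with $|\arg\beta|<\pi/4$ for real $\phi$. Fix a sufficiently small $\delta>0$. For $\phi\in\overline{\mathcal D}$ put
$$L(\phi)=\int_{\phi-\delta\beta(\phi)}^{\phi+\delta\beta(\phi)}\Phi(\sqrt\gamma\,\zeta)\exp\bigl(e(\Theta(\psi,\phi)-\Theta(\phi,\phi))\bigr)\,d\psi.$$
At $\psi=\phi+u\beta$ the exponent is $e(-u^2/2+O(u^3))$. Laplace's method gives
$$\sqrt e\,L(\phi)=\sqrt{2\pi}\,\beta(\phi)\bigl(\Phi(\sqrt\gamma\,z)+o(1)\bigr)$$
uniformly. Hence $\sqrt e\,L$ has a uniformly bounded holomorphic logarithm $\Lambda$ on $\mathcal D$.

Let $\phi\in\mathcal D$ be real. In (\ref{eq:int}) replace the interval $|\psi-\phi|\leq\delta|\beta|$ by the segment which defines $L$, together with two short circular arcs about $\phi$. On these arcs
$$\mathrm{Re}\bigl(g(\phi)(\psi-\phi)^2\bigr)\geq\delta^2\cos\arg g(\phi)\geq c\delta^2.$$
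By this and (\ref{eq:max}), everything except the segment contributes a relative error $O(\exp(-c_0e))$, for some fixed $c_0>0$. Define
$$\theta(\phi)=\frac12-\frac1\pi\Bigl(e\,\omega(\phi)+\frac{\Lambda(\phi)-\overline{\Lambda(\bar\phi)}}{2i}\Bigr).$$
Then $\theta$ is holomorphic on $\mathcal D$, it is real on the real axis, and $\theta/e\to-\omega_0/\pi$ uniformly. For real $\phi\in\mathcal D$, the value $F(x_*\cos\phi)$ is a positive multiple of
$$\sin\pi\theta(\phi)+O(\exp(-c_0e)).$$

On $[1.4\varepsilon,2.6\varepsilon]$ we have $ce\leq\theta'\leq Be$. So for each integer $k\in\theta([1.5\varepsilon,2.5\varepsilon])$ there is a real $\phi_k$ such that $x_k=x_*\cos\phi_k$ is a zero of $F$ and
\begin{equation}\label{eq:phase}
\theta(\phi_k)=k+O(\exp(-c_0e)),\qquad|\phi_k-\phi_{k'}|\geq c|k-k'|/e.
\end{equation}
Distinct $x_k$ are at distance at least $cx_*/e\geq c/n$. This proves (1).\qed

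\subsection{Proof of Proposition \ref{pr:zeros} (2)}

Assume that the zeros are as in (2). We fix a small $\rho>0$ and then let $e\to\infty$. The constants $c$ and $B$ do not depend on $\rho$. Call $k$ good if $|\phi_k-\phi_*|\leq\rho$ and $x_k$ is rational with denominator at most $\exp(o(e))$. The number $\nu$ of good $k$ satisfies $c\rho e\leq\nu\leq B\rho e$. Put $M=\lceil\rho^{3/2}e\rceil$, so that $2M\leq\nu$.

Choose any $2M$ good integers $k$. Let $\Delta$ be the determinant with rows indexed by these $k$ and with columns
$$\binom kl,\quad x_k\binom kl\qquad(0\leq l<M).$$
It is a rational number with denominator at most $\exp(o(M^2))$.

Divide the two columns of index $l$ by $(Be)^l/l!$. By (\ref{eq:phase}), each column then agrees up to $O(\exp(-c_0e))$ with the values at the $\phi_k$ of a holomorphic function bounded by $2$ on $\mathcal D$. For $0\leq u<2M$, replace these functions by their Taylor polynomials of degree less than $u$ at $\phi_*$. This gives a matrix of rank at most $u$. It changes each entry by at most $B(B\rho)^u$, because $\exp(-c_0e)\leq\rho^{2M}$ for small $\rho$. So the $(u+1)$-th singular value is at most $BM(B\rho)^u$. Since $\prod_{l<M}l!\geq(cM)^{M(M-1)/2}$, we get
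$$|\Delta|\leq(BM)^{2M}(B\rho)^{M(2M-1)}(Be/M)^{M(M-1)}\leq(B\rho^{1/2})^{M^2}.$$
For small $\rho$ this forces $\Delta=0$.

Hence there are real polynomials $P_1,P_2$ of degree less than $M$, not both zero, with
$$P_1(k/e)+P_2(k/e)\cos\phi_k=0\qquad\mbox{for all good }k.$$
Normalize them so that the largest absolute value of a coefficient is $1$. Put
$$\Psi(\phi)=P_1(\theta(\phi)/e)+P_2(\theta(\phi)/e)\cos\phi.$$
Then $|\Psi|\leq B^M$ on $\mathcal D$, and $|\Psi(\phi_k)|\leq B^M\exp(-c_0e)$ for good $k$.

Let $\Psi_0$ be the Lagrange interpolation polynomial of $\Psi$ at the $\nu$ good points. By (\ref{eq:phase}), the product $\prod_{k'\neq k}|\phi_k-\phi_{k'}|$ over good $k'$ is at least $(c/e)^{\nu-1}(\nu-1)!\geq(c\rho)^\nu$. So on $\mathcal D$, for small $\rho$,
$$|\Psi_0|\leq B^M(B/\rho)^{\nu}\exp(-c_0e)\leq\exp(-c_0e/2).$$
The function $\Psi-\Psi_0$ has $\nu$ zeros in a fixed compact subset of the simply connected domain $\mathcal D$. Fix a compact neighborhood $\mathcal K\subset\mathcal D$ of $\{\phi_*,\phi^*\}$. Map $\mathcal D$ conformally onto the unit disc and divide by the Blaschke product of these zeros. This gives $|\Psi-\Psi_0|\leq B^M\exp(-c\nu)$ on $\mathcal K$. As $M$ is small compared with $\rho e$, we obtain
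$$|\Psi|\leq\exp(-c\rho e)\qquad\mbox{on }\mathcal K.$$

By (\ref{eq:twice}) and Rouch\'e's theorem, there is a fixed disc every point of which is a value of $\theta/e$ at two points $\phi,\phi'\in\mathcal K$ with $|\cos\phi-\cos\phi'|\geq c$. Solving the two resulting linear equations gives $|P_1|,|P_2|\leq B\exp(-c\rho e)$ on this disc. So all coefficients of $P_1$ and $P_2$ are at most $B^M\exp(-c\rho e)$ in absolute value. For small $\rho$ this is less than $1$, a contradiction.\qed

\section{The inner products of a large layer}

Suppose that Theorem \ref{th:main} is false. Then there is a sequence of tight designs with $n\geq3$ and $(t-2p)/\log n\to\infty$. All asymptotic notation in this section refers to this sequence. We have $e\to\infty$ and $p\leq e$, so $n>e/50$ by Proposition \ref{pr:small}. After passing to a subsequence, $e/(n+e)$ converges. Since $n\to\infty$, we can choose integers $j$ with
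\begin{equation}\label{eq:j}
j/\log n\to\infty,\qquad j\leq(\log n)^2,\qquad j=o(t-2p).
\end{equation}
In particular $j=o(e)$ and $\log n=o(e)$.

Let $Y$ and $F$ be as in Proposition \ref{pr:layer}. Then $Y$ is a spherical $12j$-design, and $N:=|Y|\geq N_e/(2e)$. Let $G$ be the Gram matrix of $Y$. Let $A$ be the set of its entries, including $1$, and write $|A|=s+1$. Then $s\leq e+1$. We shall prove the following.

\begin{pro}\label{pr:den}
All but $o(e)$ of the zeros of $F$ are rational numbers with denominators at most $\exp(O(e\log n/j))$.
\end{pro}

\subsection{Functions of small rank}

For a function $f:A\to\mathbb C$, let $\rk f$ be the rank of the matrix $f(G)$ obtained by applying $f$ to each entry of $G$. Then
$$\rk(f+g)\leq\rk f+\rk g,\qquad\rk(fg)\leq\rk f\cdot\rk g.$$
Let $\Pi_m$ be the space of polynomials in one variable of degree at most $m$. Each element of $\Pi_m$ has rank at most $N_m+N_{m-1}\leq2N_m\leq2n^m$. The indicator function of $1$ lies in $\Pi_s$ and has rank $N$. In particular $N\leq2N_s\leq2n^{e+1}$.

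Put $\vartheta=e/(n+e-1)$, so that $\vartheta\leq0.99$ and $N_{m-1}\leq\vartheta N_m$ for $m\leq e$. Put $\eta=\log n/\log(1/\vartheta)\geq1$. If $n\geq e^2$, then $\eta\leq2$. Otherwise $\eta=O(\log e)$ and $j=O((\log e)^2)$. In both cases
\begin{equation}\label{eq:eta}
j\eta^2=o(e),\qquad\log N\geq(1-o(1))\,e\log n/\eta,
\end{equation}
where the second estimate follows from $N_e\geq\vartheta^{-e}$. Define
$$b=1+\Bigl\lceil\frac{\log(16e)}{\log(1/\vartheta)}\Bigr\rceil,\qquad a=1+\Bigl\lceil\frac{\log(16e\,n^{1.1j})}{\log(1/\vartheta)}\Bigr\rceil.$$
Then $b=O(\eta)=o(j)$ and $a=O(j\eta)$. Thus $a=o(e)$ and $a=O((\log n)^3)$. Moreover
\begin{equation}\label{eq:ab}
2N_{e+1-b}\leq N/4,\qquad2n^{1.1j}N_{e+1-a}\leq N/4.
\end{equation}
It follows that $s>e+1-b$. So all but at most $b$ of the zeros of $F$ lie in $A$. By Proposition \ref{pr:zeros} (1),
\begin{equation}\label{eq:sep}
A\mbox{ contains }2j\mbox{ points whose mutual distances are at least }n^{-2}.
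\end{equation}

\begin{pro}\label{pr:mac}
A polynomial $h$ of degree $d$ with $1\leq d\leq a$ has $\rk h\geq n^{(1-o(1))d}$.
\end{pro}

\noindent{\bf Proof}\quad
Let $V_m$ be the space of functions on $Y$ given by polynomials on $\R^n$ of degree at most $m$, and let $H(m)=\dim V_m/V_{m-1}$. Compress $h(G)$ to $V_{d-1}^\perp$. Only the leading term of $h$ survives, and it gives a nonzero multiple of a positive semidefinite matrix of rank $H(d)$. So $\rk h\geq H(d)$.

The function $H$ is the Hilbert function of a graded quotient of a polynomial ring. By Macaulay's theorem \cite[Theorem 4.2.10]{BH}, if $H(d)\leq\binom{u+d-1}d$, then $H(m)\leq\binom{u+m-1}m$ for all $m\geq d$. Suppose that this holds with $u=[n/2]$. Since $N=\dim V_s$, we get
$$N\leq2N_a+\binom{u+e+1}{e+1}\leq\frac N4+(n+e)\Bigl(\frac{n/2+e}{n+e-1}\Bigr)^eN_e.$$
The fraction is at most $0.995$, and $\log n=o(e)$. So the right side is less than $N$, a contradiction. Therefore $H(d)>\binom{u+d-1}{d}\geq(u/d)^d=n^{(1-o(1))d}$.\qed

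\begin{pro}\label{pr:low}
Let $f:A\to\R$ have rank at most $n^{1.1j}$. Then there are a real polynomial $r$ of degree at most $1.2j$ and a set $E\subset A$ with $|E|<b$ such that $f=r$ on $A\setminus E$.
\end{pro}

\noindent{\bf Proof}\quad
By (\ref{eq:ab}), each function in $\Pi_{s-b}+f\,\Pi_{s-a}$ has rank at most $N/2$. So this is a proper subspace of $\R^A$, and a nonzero functional annihilates it.

Let $\Omega(x)=\prod_{\alpha\in A}(x-\alpha)$. The functionals which annihilate $\Pi_{s-m}$ are exactly
$$v\mapsto\sum_{\alpha\in A}\frac{g(\alpha)v(\alpha)}{\Omega'(\alpha)},\qquad\deg g<m.$$
Apply this with $m=b$ and with $m=a$. We obtain real polynomials $g\neq0$ and $h$ such that
$$fg=h\ \mbox{ on }A,\qquad\deg g<b,\quad\deg h<a.$$
Then $\rk h\leq2n^{1.1j+b}$, so $\deg h\leq(1.1+o(1))j$ by Proposition \ref{pr:mac}. If $g$ divides $h$, take $r=h/g$ and let $E$ be the set of zeros of $g$ in $A$.

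Otherwise $h/g$ has a pole $\xi\in\mathbb C$. Let $k$ be one more than the order of $h$ at $\xi$. Then $g_1=g/(x-\xi)^k$ is a polynomial, and $h/(x-\xi)^k=h_1+c/(x-\xi)$ with a polynomial $h_1$ and $c\neq0$. The function $\varphi=(fg_1-h_1)/c$ has rank at most $n^{1.2j}$ and equals $1/(x-\xi)$ on $A\setminus\{\xi\}$. The function $1-(x-\xi)\varphi$ is the indicator of $\{\xi\}\cap A$.

On $A\setminus\{\xi\}$, every function has the form $v/(x-\xi)^b$ with $v\in\Pi_s$. Hence $\Pi_{s-b}$, the powers $\varphi,\ldots,\varphi^b$ and $1-(x-\xi)\varphi$ span $\mathbb C^A$. Applied to the indicator of $1$, this gives
$$N\leq N/4+b\,n^{1.2jb}+1+(n+1)n^{1.2j}.$$
So $\log N=O(j\eta\log n)$, which contradicts (\ref{eq:eta}).\qed

\subsection{Integer valued polynomials with prescribed zeros}

Put $m=[0.9j]$, and let $I$ be any subset of $A$ with $|I|=m$.

\begin{pro}\label{pr:dir}
There is a function $f:A\to\Z$ which vanishes on $I$ and has rank at most $n^{1.1j}$, such that the polynomial $r$ of Proposition \ref{pr:low} is nonzero and has coefficients of absolute value at most $n^{O(e)}$.
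\end{pro}

\noindent{\bf Proof}\quad
The real polynomials in $\Pi_j$ which vanish on $I$ form a space of dimension $k=j+1-m\geq j/10$. Choose $\alpha_1,\ldots,\alpha_k\in A$ which maximize the absolute value of its evaluation determinant. By Cramer's rule, the dual basis $v_1,\ldots,v_k$ satisfies $|v_i|\leq1$ on $A$.

By Dirichlet's theorem on linear forms, there are integers $z_1,\ldots,z_k$, not all zero, with
$$|z_i|\leq n^{3j(s+1)/k}\leq n^{30(e+2)},$$
such that $v=\sum z_iv_i$ is within $n^{-3j}$ of an integer at every point of $A$. Let $f$ be this nearest integer. Then $f=0$ on $I$ and $|f|\leq n^{O(e)}$.

Let $R=[n^{1.1j}]$, and consider any $R\times R$ submatrix of $f(G)$. It differs from a matrix of rank at most $2n^j$ by a matrix of norm at most $Rn^{-3j}\leq1/2$. So its determinant has absolute value at most
$$n^{O(en^j)}\,2^{-(R-2n^j)}.$$
This is less than $1$, because $e<50n$ and $j\to\infty$. The determinant is an integer, so it vanishes. Hence $\rk f<R$.

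By (\ref{eq:sep}), $A\setminus E$ contains more than $1.2j+1$ points at mutual distances at least $n^{-2}$. Lagrange interpolation at these points gives the bound for the coefficients of $r$. If $r=0$, then $|v|\leq n^{-3j}$ at these points, and so $|v|\leq(j+1)(2n^2)^jn^{-3j}<1$ on $[-1,1]$. This contradicts $v(\alpha_i)=z_i$.\qed

We keep these $f$, $r$ and $E$. The polynomial $r$ vanishes on $I\setminus E$, so $d=\deg r$ satisfies $0.7j\leq d\leq1.2j$. The next proposition is the only place in this section where we use that $Y$ is a spherical design.

\begin{pro}\label{pr:eig}
For $M=4$ and $M=5$, the coefficients of $r^M$ in degrees at least $1.4j$ become integers when multiplied by $N\,(6j)!$.
\end{pro}

\noindent{\bf Proof}\quad
Write $r^M=\sum_{l\leq6j}y_lQ_l$. Since $Y$ is a $12j$-design, the matrices $Q_l(G)/N$ with $l\leq6j$ are mutually orthogonal projections of ranks $h_l$. In this range $h_l=(1+o(1))n^l/l!$. So $h_{l+1}/h_l\to\infty$, and $n^{1.3j}=o(h_l)$ for $l\geq1.4j$.

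By interpolation on $E$, the function $f^M-r^M$ on $A$ is $f-r$ times a polynomial of degree less than $b$. So its rank is at most $n^{1.3j}$. Hence the multiplicity of any $\xi\neq0$ as an eigenvalue of the symmetric integer matrix $f^M(G)$ differs by at most $n^{1.3j}$ from
$$\sum_{l:\ Ny_l=\xi}h_l.$$
Let $\xi=Ny_l\neq0$ with $l\geq1.4j$, and take $l$ maximal for this $\xi$. Then $\xi$ is an eigenvalue of multiplicity $(1+o(1))h_l$, and no other nonzero eigenvalue has the same multiplicity. Algebraic conjugates of $\xi$ have the same multiplicity as $\xi$, so $\xi\in\Z$. Thus $Ny_l\in\Z$ for all $l\geq1.4j$. The claim follows from $l!\,Q_l\in\Z[x]$.\qed

The lower coefficients are recovered by the following elementary fact.

\begin{pro}\label{pr:pow}
Let $u\in\R[x]$ have degree at most $d$, where $d\geq1$, and let $u(0)=1$. Let $\Delta$ be a positive integer. If the coefficients of $\Delta u^4$ and $\Delta u^5$ in degrees at most $2d$ are integers, then $\Delta^3u\in\Z[x]$.
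\end{pro}

\noindent{\bf Proof}\quad
The binomial series for $(u^4)^{1/4}$ shows that $u\in\mathbb Q[x]$. Fix a prime $\ell$, and let $H=|\Delta|_\ell^{-1}\geq1$. For $\rho>0$ put $\|\sum c_ix^i\|_\rho=\max_i|c_i|_\ell\,\rho^i$. This norm is multiplicative, and the largest index at which the maximum is attained is additive under products.

Write $u^4=u_1+u_2+u_3$, where the three parts contain the terms of degree less than $d/2$, in $[d/2,2d]$, and greater than $2d$. Let $0<\rho<H^{-2/d}$. Then
$$\|u_2\|_\rho<1\leq\|u_1\|_\rho\leq H.$$
Suppose that $\|u_3\|_\rho=\|u_1\|_\rho$. Then the largest maximizing index of $u^4$ exceeds $2d$, so that of $u$ exceeds $d/2$. Hence $u_1u$ has a term of norm $\|u_1\|_\rho\|u\|_\rho\geq1$ whose degree lies between $d/2$ and $3d/2$. The polynomial $u_2u$ has smaller norm, and $u_3u$ has no term of this degree. So $u^5$ has a term of norm at least $1$ in this degree. But by assumption its norm is at most $H\rho^{d/2}<1$, a contradiction.

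For small $\rho$ we have $\|u_3\|_\rho<\|u_1\|_\rho$. By continuity this holds for all $\rho<H^{-2/d}$. Hence $\|u\|_\rho^4\leq H$ and $\|u\|_1\leq\rho^{-d}H^{1/4}$. Letting $\rho\to H^{-2/d}$ gives $\|u\|_1\leq H^3$. As $\ell$ was arbitrary, the result follows.\qed

\noindent{\bf Proof of Proposition \ref{pr:den}}\\
Let $r_0$ be the leading coefficient of $r$, and let $u=x^dr(1/x)/r_0$. By Proposition \ref{pr:eig}, the numbers $N(6j)!\,r_0^4$ and $N(6j)!\,r_0^5$ are nonzero integers. Let $\Delta$ be the absolute value of their product. Then $\Delta\leq n^{O(e)}$. Since $2d\geq1.4j$, Proposition \ref{pr:pow} applies to $u$ and $\Delta$. We have proved the following.

\begin{quote}
For every $I\subset A$ with $|I|=m$, there is a nonzero polynomial in $\Z[x]$, of degree at most $1.2j$ and with leading coefficient at most $n^{O(e)}$, which vanishes at more than $m-b$ elements of $I$.
\end{quote}

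Suppose that $A$ has at least $3m$ irrational elements. If a conjugacy class of algebraic numbers of degree $\nu\geq2$ contains $k$ of them, select $\min\{k,[\nu/2]\}\geq k/3$ of these. Select all transcendental elements of $A$ as well. Let $I$ consist of $m$ selected elements. The polynomial above vanishes at all conjugates of its zeros, so it has at least $2(m-b)>1.2j$ zeros. This is impossible. So fewer than $3m$ elements of $A$ are irrational.

Now let $I$ consist of $m$ rational elements of $A$ with the largest denominators. By Gauss's lemma, the product of more than $m-b$ of these denominators divides the leading coefficient. So the smallest of them is at most $\exp(O(e\log n/j))$, and the same bound holds for every rational element of $A\setminus I$. Thus at most $4m+b=o(e)$ zeros of $F$ are exceptional.\qed

\subsection{Proofs of the main theorems}

\noindent{\bf Proof of Theorem \ref{th:main}}\\
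By (\ref{eq:j}) we have $e\log n/j=o(e)$. So Proposition \ref{pr:den} contradicts Proposition \ref{pr:zeros} (2). Hence $(t-2p)/\log n$ is bounded above.\qed

\noindent{\bf Proof of Theorem \ref{th:few}}\\
Parts (1) and (2) follow at once from Theorem \ref{th:main}. If $0\in X$, then $p\leq[t/4]+1$ by Proposition \ref{pr:basic}. So (3) follows from (2).\qed

\noindent{\bf Proof of Theorem \ref{th:cub}}\\
Let $(X,w)$ be the formula. Its moments of degree at most $4k+1$ are $O(n)$-invariant. Averaging over $O(n)$ shows that it is a Euclidean $(4k+1)$-design. No nonzero polynomial of degree at most $2k$ vanishes on $X$, since its square has positive integral. Hence $\dim\mathcal P_{2k}^*(S)=\dim\mathcal P_{2k}^*(\R^n)$. By the lower bound recalled in \S1, $0\in X$ and the bound is attained. By M\"oller's theorem \cite{M}, $(X,w)$ is then centrally symmetric. Now Theorem \ref{th:few} (3) gives $4k+1\leq2\kappa\log n+4$.\qed

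\section{An additional remark}

Both terms in Theorem \ref{th:main} have a definite source in the proof. The term $2p$ is the loss of strength in passing from $X$ to a single layer. We need the layer to be a spherical design of strength only a large multiple of $\log n$. Once $p>t/2$, however, Proposition \ref{pr:basic} no longer ensures even that it is a $2$-design.

The term $\log n$ comes from comparing two sizes of denominators. The argument of \S5 gives denominators which are polynomial in $n$ when $j$ is proportional to $e$, while \S4 excludes only denominators $\exp(o(e))$. A bound for $t$ independent of $n$, which would be the full analogue of the theorem of Bannai and Damerell, needs a further idea for dimensions exponentially large in $t$. That problem remains open, and so does the classification of tight spherical $4$-, $5$- and $7$-designs.

\begin{thebibliography}{99}
\bibitem{Baj} B. Bajnok, On Euclidean designs, Adv. Geom. 6 (2006), 423--438.
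\bibitem{BB1} Ei. Bannai and Et. Bannai, On Euclidean tight 4-designs, J. Math. Soc. Japan 58 (2006), 775--804.
\bibitem{BB2} Ei. Bannai and Et. Bannai, Euclidean designs and coherent configurations, arXiv:0905.2143.
\bibitem{BB3} Ei. Bannai and Et. Bannai, Spherical designs and Euclidean designs, in: Recent Developments in Algebra and Related Areas, Adv. Lect. Math. 8, 2009, 1--37.
\bibitem{BB4} Ei. Bannai and Et. Bannai, Tight 9-designs on two concentric spheres, arXiv:1006.0443.
\bibitem{BBHS} Ei. Bannai, Et. Bannai, M. Hirao and M. Sawa, Cubature formulas in numerical analysis and Euclidean tight designs, European J. Combin. 31 (2010), 423--441.
\bibitem{BBS} Ei. Bannai, Et. Bannai and D. Suprijanto, On the strong non-rigidity of certain tight Euclidean designs, European J. Combin. 28 (2007), 1662--1680.
\bibitem{BD1} Ei. Bannai and R. M. Damerell, Tight spherical designs I, J. Math. Soc. Japan 31 (1979), 199--207.
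\bibitem{BD2} Ei. Bannai and R. M. Damerell, Tight spherical designs II, J. London Math. Soc. 21 (1980), 13--30.
\bibitem{Et} Et. Bannai, On antipodal Euclidean tight $(2e+1)$-designs, J. Algebraic Combin. 24 (2006), 391--414.
\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, Duke Math. J. 59 (1989), 337--357.
\bibitem{BH} W. Bruns and J. Herzog, Cohen--Macaulay Rings, Cambridge University Press, 1993.
\bibitem{CEGSW} K. Clarkson, H. Edelsbrunner, L. Guibas, M. Sharir and E. Welzl, Combinatorial complexity bounds for arrangements of curves and spheres, Discrete Comput. Geom. 5 (1990), 99--160.
\bibitem{CS} R. Cools and H. J. Schmid, A new lower bound for the number of nodes in cubature formulae of degree $4n+1$ for some circularly symmetric integrals, in: Numerical Integration IV, Birkh\"auser, 1993, 57--66.
\bibitem{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel, Spherical codes and designs, Geom. Dedicata 6 (1977), 363--388.
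\bibitem{DS} P. Delsarte and J. J. Seidel, Fisher type inequalities for Euclidean $t$-designs, Linear Algebra Appl. 114/115 (1989), 213--230.
\bibitem{HNSV} M. Hirao, H. Nozaki, M. Sawa and V. Vatchev, A new approach for the existence problem of minimal cubature formulas based on the Larman--Rogers--Seidel theorem, arXiv:1103.1111.
\bibitem{KL} G. A. Kabatiansky and V. I. Levenshtein, Bounds for packings on a sphere and in space, Problems Inform. Transmission 14 (1978), 1--17.
\bibitem{LRS} D. G. Larman, C. A. Rogers and J. J. Seidel, On two-distance sets in Euclidean space, Bull. London Math. Soc. 9 (1977), 261--267.
\bibitem{M} H. M. M\"oller, Lower bounds for the number of nodes in cubature formulae, in: Numerische Integration, Birkh\"auser, 1979, 221--230.
\bibitem{NS} A. Neumaier and J. J. Seidel, Discrete measures for spherical designs, eutactic stars and lattices, Indag. Math. 50 (1988), 321--334.
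\bibitem{No} H. Nozaki, A generalization of Larman--Rogers--Seidel's theorem, arXiv:0912.2387.
\bibitem{Sz} G. Szeg\H o, Orthogonal Polynomials, 4th ed., American Mathematical Society, 1975.
\end{thebibliography}

\noindent 2020 Mathematics Subject Classification.

Primary: 05B30. Secondary: 65D32, 33C45, 52C17.\medskip

\noindent Key words and phrases.

Euclidean design, tight design, spherical design, cubature formula, M\"oller's bound, Gegenbauer polynomial.

\end{document}
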